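\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{blaschke}{Blaschke's Rolling Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}

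\title{The Blaschke rolling theorem beyond the injectivity radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drach proved that a $\lambda$-convex domain in a complete Riemannian manifold $M$ with $\sec(M)\ge c$ rolls freely inside a ball of the model radius $R_\lambda$, provided that $\inj(M)>2R_\lambda$. We prove this theorem, including its rigidity part, under the optimal assumption $\inj(M)\ge R_\lambda$ and for non-smooth boundaries. For convex domains we prove the inclusion in the ball with no assumption on the injectivity radius. For locally convex domains we show that the inclusion can then fail, in every dimension and for every $c$. We also answer two questions of Drach on horoballs and equidistants.
\end{abstract}

\maketitle

\section{Introduction}

In 1916 Blaschke \cite{Bla} showed that a pointwise bound on the curvature of an oval controls its global position.

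\begin{blaschke}
Let $D\subset\R^2$ be a compact convex domain bounded by a smooth curve of curvature at least $\lambda>0$. Then $D$ lies in every disk of radius $1/\lambda$ that is tangent to $\partial D$ and has the same inner normal at the point of tangency.
\end{blaschke}

Euclidean versions in all dimensions were obtained by J.~Rauch \cite{Rau} and, without smoothness, by Brooks and Strantzen \cite{BS}. The spherical and hyperbolic planes were treated by Karcher \cite{Kar} and Milka \cite{Mil}. For space forms of higher dimension see Borisenko--Miquel \cite{BM} and Borisenko--Drach \cite{BD1,BD2}. The theorem is a basic tool in reverse isoperimetric problems \cite{DT}. The dual problem, in which a ball rolls inside the domain, was studied for Riemannian manifolds by Howard \cite{How}.

Now let the ambient curvature be only bounded below by $c$, and let $R_\lambda$ be the radius of a sphere of curvature $\lambda$ in the space form of curvature $c$. Alexander and Bishop \cite{AB} proved a sharp concavity estimate for the distance to a $\lambda$-convex boundary, which bounds the inradius by $R_\lambda$. Grove--Petersen \cite{GP} and Ge--Li \cite{GL} obtained the same bound for the radius, so the domain lies in \emph{some} ball of radius $R_\lambda$. A rolling theorem concerns the ball tangent at an \emph{arbitrary} boundary point, whose center may lie far outside the domain. Such a theorem was proved by Drach \cite{Dr}, who combined radial angle comparison with Toponogov's theorem and also described the set of contact. He assumes that the boundary is $C^3$-smooth and that $\inj(M)>2R_\lambda$. To our knowledge, this has remained the best result in variable curvature.

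This paper examines the assumption on the injectivity radius. We show that Drach's theorem holds when $\inj(M)\ge R_\lambda$, and that this bound is optimal. The inclusion in the ball needs no such bound if the domain is convex, but it can fail if the domain is only locally convex. We keep Drach's two-step strategy. The gain comes from deriving the radial angle comparison from the Alexander--Bishop estimate, which makes it valid along geodesics that do not minimize. The same method answers Questions 1 and 2 of \cite{Dr}.

\section{Preliminaries and statement of the main results}

\subsection{Preliminaries}

Throughout, $(M,g)$ is a complete connected smooth Riemannian manifold of dimension $m\ge2$, and $M^m(c)$ is the simply connected space form of curvature $c$. We write $|pq|$ for the distance, $B(p,r)$ for a closed ball, and $\inj(p)\le\conj(p)$ for the injectivity and conjugate radii at $p$. Geodesics have unit speed and need not be minimizing.

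A \emph{domain} is a closed connected set $D\subset M$ with non-empty interior and non-empty boundary $\Sigma$. For $q\in D$ put
$$h(q):=\dist(q,\Sigma),$$
so that $B(q,h(q))\subset D$. We call $D$ \emph{convex} if any two of its points are joined within $D$ by a geodesic that is minimizing in $M$. We call $D$ \emph{locally convex} if each of its points is the center of a strongly convex open ball $U$ such that $D\cap U$ has this property. In a locally convex domain the intrinsic distance $d_D$ agrees locally with the distance of $M$. By the Hopf--Rinow theorem, it is realized by geodesics of $M$ that lie in $D$.

\begin{definition}[$\lambda$-convexity]
Let $\lambda>0$. A locally convex domain $D$ is \emph{$\lambda$-convex} if for every $x\in\Sigma$ and $\mu\in(0,\lambda)$ there is a unit vector $n\in T_xM$ such that
\begin{equation}\label{Eq:def}
\langle v,n\rangle\ge\frac\mu2|v|^2\quad\text{for all sufficiently short $v\in T_xM$ with $\exp_xv\in D$.}
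\end{equation}
\end{definition}

For a domain with $C^2$-smooth boundary this means that all principal curvatures are at least $\lambda$, which is the definition used in \cite{Dr}. The condition is local and does not imply convexity. By \eqref{Eq:def}, a geodesic segment in $D$ can meet $\Sigma$ only at its endpoints.

An \emph{inner normal} at $s\in\Sigma$ is a unit vector $\nu$ that makes an angle at most $\pi/2$ with every geodesic in $D$ issuing from $s$. The vector $n$ in \eqref{Eq:def} is an example. Given $s$ and $\nu$, we always write $\gamma(t):=\exp_s(t\nu)$.

Fix $c\in\R$. Put $\varpi:=\pi/\sqrt c$ if $c>0$ and $\varpi:=\infty$ otherwise. Let $\sn$ solve $y''+cy=0$, $y(0)=0$, $y'(0)=1$, and set
$$
\cs:=\sn',\qquad \md t:=\int_0^t\sn,\qquad \psi_\lambda:=\sn-\lambda\md,\qquad j_\lambda:=\psi_\lambda'=\cs-\lambda\sn .
$$
Then $\md''+c\md=\cs+c\md=1$ and $j_\lambda'=-\lambda-c\psi_\lambda$. Let $R_\lambda\in(0,\infty]$ be the first positive zero of $j_\lambda$. It is finite exactly when $\lambda^2>-c$. As in \cite{Dr}, we then say that $\lambda$ satisfies the \emph{sphere constraints}. In this case $R=R_\lambda<\varpi/2$ is the radius of a sphere of curvature $\lambda$ in $M^m(c)$, and
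\begin{equation}\label{Eq:psi}
\sn R\cdot\psi_\lambda(t)=\md R-\md(R-t).
\end{equation}

For $o\in M$ put $F_o(q):=\md|oq|$. The \emph{model metric} on the ball of radius $\varpi$ in $T_oM$ is $g_c:=dr^2+\sn^2r\,g_{\mathbb S^{m-1}}$; it has constant curvature $c$. The \emph{cone} over $A\subset T_oM$ is $\mathcal C(A):=\{tv: v\in A,\ 0\le t\le1\}$.

\subsection{Statements of the main results}

\begin{MainTheorem}[Ball rolling theorem]\label{Thm:A}
Let $\sec(M)\ge c$, let $\lambda$ satisfy the sphere constraints, and put $R=R_\lambda$. Let $D\subset M$ be a $\lambda$-convex domain, let $\nu$ be an inner normal at $s\in\Sigma$, and put $\bar s:=\exp_s(R\nu)$.

\textbf{I.} Assume that at least one of the following holds:
\begin{enumerate}
\item[(a)] $D$ is convex;
\item[(b)] $|s\bar s|=R$;
\item[(c)] $\conj(\bar s)\ge R$.
\end{enumerate}
Then $D\subseteq B(\bar s,R)$. More precisely,
\begin{equation}\label{Eq:main}
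|q\bar s|+\dist(q,\Sigma)\le R\quad\text{for all }q\in D.
\end{equation}

\textbf{II.} Assume that $\inj(\bar s)\ge R$, and let $S\subset T_{\bar s}M$ be the sphere of radius $R$. Then the contact set $\Sigma_s:=\{q\in D:|q\bar s|=R\}$ is a connected subset of $\Sigma$ containing $s$. It equals $\exp_{\bar s}(A)$ for a compact set $A\subset S$ such that $\exp_{\bar s}$ is injective on $\mathcal C(A)$ and takes the geodesics of $(\mathcal C(A),g_c)$ to geodesics of $M$, preserving arc length. Moreover, either
\begin{enumerate}
\item[(i)] $A=S$ and $(D,d_D)$ is isometric to a ball of radius $R$ in $M^m(c)$, or
\item[(ii)] $A$ is a convex subset of an open hemisphere of $S$.
\end{enumerate}
\end{MainTheorem}

Condition (c) holds whenever $\sec(M)\le\pi^2/R^2$. So the inclusion is true for all $\lambda$-convex domains if $c\le\sec(M)\le0$, or if $0<c\le\sec(M)\le4c$, however small the injectivity radius is. Case (a) extends to Alexandrov spaces, see Proposition~\ref{Prop:Alex}.

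We say that $D$ \emph{rolls freely} inside a ball of radius $R$ if, for all $s$ and $\nu$, the ball $B(\bar s,R)$ contains $D$ and touches it at $s$, that is, $|s\bar s|=R$.

\begin{MainCorollary}[Optimal injectivity radius]\label{Cor:1}
Let $\sec(M)\ge c$ and let $\lambda$ satisfy the sphere constraints. All $\lambda$-convex domains in $M$ roll freely inside a ball of radius $R_\lambda$ if and only if $\inj(M)\ge R_\lambda$.
\end{MainCorollary}

\begin{proof}
Sufficiency is case (b). Conversely, every unit tangent vector is an inner normal of a small geodesic ball, and small balls are $\lambda$-convex. So every geodesic of length $R_\lambda$ must be minimizing.
\end{proof}

\begin{remark}
The bound in part II is also optimal, even when (b) holds. Let $c=0$ and $R=1$. For small $\theta_0>0$, let $M$ be the quotient of $\R^2$ by the translation $(2\cos\theta_0,0)$, so that $\inj(M)=\cos\theta_0$. Let $D$ be bounded by the arc $\{(\cos\theta,\sin\theta):|\theta|\le2\theta_0\}$ and its mirror image in its chord. Let $s$ be the point $\theta=\theta_0$. Then $\bar s$ is the origin, and $\Sigma_s$ consists of the two disjoint arcs $\theta_0\le|\theta|\le2\theta_0$.
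\end{remark}

The curvature assumption cannot be weakened either.

\begin{MainCorollary}[The inclusion characterizes the curvature bound]
A complete manifold $M$ has $\sec(M)\ge c$ if and only if, for all large $\lambda$, every convex $\lambda$-convex domain lies in all of its balls $B(\bar s,R_\lambda)$.
\end{MainCorollary}

\begin{proof}
One direction is case (a). Suppose that some plane at $x\in M$ has curvature $K<c$. For small $R$, the sphere $\partial B(x,R)$ has a normal curvature $1/R-KR/3+O(R^2)$ at some point $s$. This exceeds $\lambda:=\cs R/\sn R=1/R-cR/3+O(R^3)$. Choose $\lambda'$ strictly between the two numbers. In normal coordinates at $s$, take the Euclidean ball of radius $1/\lambda'$ that is tangent to $B(x,R)$ at $s$ with the same inner normal. For small $\eps$, its intersection with $B(s,\eps)$ is convex and $\lambda$-convex, has $\bar s=x$, and is not contained in $B(x,R)$.
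\end{proof}

One may hope that the inclusion holds with none of (a)--(c). It does not.

\begin{MainTheorem}[Failure of the unconditional inclusion]\label{Thm:B}
Let $m\ge2$, $c\in\R$, $\eps>0$, and let $\lambda$ satisfy the sphere constraints. There exist a complete simply connected $m$-manifold $M$ with $\sec(M)\ge c$, a $\lambda$-convex domain $D\subset M$ diffeomorphic to a closed ball, with $C^\infty$-smooth boundary, and a point $s\in\Sigma$ such that
$$D\not\subseteq B(\bar s,R_\lambda)\qquad\text{and}\qquad\inj(\bar s)>R_\lambda-\eps .$$
For $c\ge0$ one can have $\inj(s)>R_\lambda-\eps$ in place of the last inequality.
\end{MainTheorem}

The inequality $\inj(\bar s)>R-\eps$ gives $|s\bar s|>R-2\eps$ and $\conj(\bar s)>R-\eps$. Hence the constant $R$ is optimal in both (b) and (c).

It remains to consider the values of $\lambda$ that violate the sphere constraints. After rescaling, $c=-1$ and $0<\lambda\le1$. Given $s$ and $\nu$, let
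$$b(q):=\lim_{t\to\infty}\big(t-|q\gamma(t)|\big)\in(-\infty,+\infty].$$
The limit exists by monotonicity, and it is the Busemann function if $\gamma$ is a ray. Define
$$E_\lambda(s,\nu):=\big\{q\in M: e^{-b(q)}\le1+(1-\lambda)(\cosh|sq|-1)\big\}.$$
Thus $E_1(s,\nu)$ is the horoball $\{b\ge0\}$. In the hyperboloid model of $\mathbb H^m=M^m(-1)$ we have $e^{-b(q)}=-\langle q,s+\nu\rangle$, so $E_\lambda(s,\nu)=\{q:\langle q,\nu+\lambda s\rangle\ge-\lambda\}$. For $\lambda<1$ this is the convex region bounded by the equidistant hypersurface of curvature $\lambda$ with inner normal $\nu$ at $s$.

\begin{MainTheorem}[Horoball and equidistant rolling theorem]\label{Thm:C}
Let $\sec(M)\ge-1$ and $0<\lambda\le1$. Let $D\subset M$ be $\lambda$-convex, and let $\nu$ be an inner normal at $s\in\Sigma$.

\textbf{I.} If $D$ is convex, or if $\lambda=1$ and $\gamma$ is a ray, then $D\subseteq E_\lambda(s,\nu)$.

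\textbf{II.} Let $M$ be a Hadamard manifold and $\lambda=1$. Let $\mathcal C$ be the union of the rays that start in $\Sigma_s:=D\cap\{b=0\}$ and are asymptotic to $\gamma$. Then $\mathcal C$ is convex. It is isometric to the subset $A\times[1,\infty)$ of the upper half-space model of $\mathbb H^m$, where $A\subset\R^{m-1}$ is closed and convex and $\Sigma_s$ corresponds to $A\times\{1\}$.
\end{MainTheorem}

In a Hadamard manifold every $\lambda$-convex domain is convex. So part I contains the horoball theorem of \cite{Dr}, which concerns negatively curved Hadamard manifolds. For $\lambda<1$ it provides the equidistant rolling asked for in \cite[Question 2]{Dr}. Part II rests on Proposition~\ref{Prop:ideal}, which proves the conjecture in \cite[Question 1]{Dr}.

Section~\ref{Sec:RAC} contains the comparison results. The three theorems are proved in Sections~\ref{Sec:A}--\ref{Sec:C}, and Section~\ref{Sec:Q} states what we leave open.

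\section{Radial angle comparison along arbitrary geodesics}\label{Sec:RAC}

In this section $\sec(M)\ge c$. Differential inequalities are understood in the sense of distributions. They can be verified with smooth upper barriers, and they pass to locally uniform limits.

Let $y$ be a Lipschitz function on $[0,T]$, $T\le\varpi$, with $y''+cy\le0$. If $y(0)=0$, then $y'\sn-y\cs$ is non-increasing and tends to $0$ at $0$. Hence
\begin{equation}\label{Eq:mono}
y(0)=0\quad\Longrightarrow\quad y/\sn\ \text{ is non-increasing on }(0,T).
\end{equation}
In particular, $y(0)=y(T)=0$ and $T<\varpi$ imply $y\ge0$. For arbitrary $y(0)$, applying \eqref{Eq:mono} to $y-y(0)\cs$ gives
\begin{equation}\label{Eq:sturm}
y(t)\le y(0)\cs t+y'(0+)\sn t.
\end{equation}

By Hessian comparison (see \cite{Pet,Sa}), for every $o\in M$,
\begin{equation}\label{Eq:hess}
F_o''+cF_o\le1\quad\text{along every geodesic.}
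\end{equation}
Consider two geodesics of lengths $\ell,t<\varpi$ that issue from one point at the angle $\phi$ and end at $q$ and $o$. \emph{If at least one of them is minimizing}, then
\begin{equation}\label{Eq:hinge}
\md|qo|\le\Lambda(\ell,t,\phi):=\md t+\md\ell\,\cs t-\sn\ell\,\sn t\cos\phi .
\end{equation}
This is Toponogov's hinge comparison, and it is an equality in $M^2(c)$. Since $\Lambda$ is symmetric in $\ell$ and $t$, to check it we may assume that the geodesic ending at $q$ is minimizing. Then \eqref{Eq:hinge} follows from \eqref{Eq:sturm} for $F_q-\md$ along the other geodesic, together with the first variation inequality.

Part (1) of the next theorem is the estimate of Alexander and Bishop \cite[Theorem 1.8]{AB}; we include a proof adapted to our definition. For smooth boundaries and within the injectivity radius, part (2) is the radial angle comparison of \cite{BGR,BM,BD1,BD2,Dr}.

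\begin{theorem}\label{Thm:RAC}
Let $\lambda>0$, let $D\subset M$ be $\lambda$-convex, and put $u:=\psi_\lambda\circ h$.
\begin{enumerate}
\item We have $h\le R_\lambda$, and $u''+cu\le-\lambda$ along every geodesic in $D$.
\item Every geodesic $\sigma\colon[0,\ell]\to D$ has $\ell<\varpi$. If $\sigma$ starts at $s\in\Sigma$ at the angle $\phi$ with an inner normal $\nu$, then
\begin{equation}\label{Eq:RAC}
\sn\ell\,\cos\phi\ge\lambda\md\ell+u(\sigma(\ell)).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $p\in D\setminus\Sigma$ and $r=h(p)$, and let $\eta\colon[0,r]\to M$ be a minimizing geodesic from a point $x\in\Sigma$ to $p$. Fix $0<\mu<\mu_1<\lambda$, and let $n$ satisfy \eqref{Eq:def} at $x$ with the constant $\mu_1$. Since $B(p,r)\subset D$, the inequality $\langle v,\dot\eta(0)\rangle>0$ implies $\langle v,n\rangle\ge0$. Hence $n=\dot\eta(0)$. For $w_0\perp n$ and small $|\tau|$, the point
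$$\beta(\tau):=\exp_x\Big(\tau w_0+\frac\mu2\tau^2|w_0|^2n\Big)$$
either equals $x$ or, by \eqref{Eq:def}, lies outside $D$. So every curve from $\beta(\tau)$ to a point $z\in D$ has length at least $h(z)$.

Let $W\perp\dot\eta$ be a parallel field along $\eta$, and let $a,\kappa\in\R$. Take a variation of $\eta$ with the field $V(t)=j_\kappa(t)W(t)+(at/r)\dot\eta(t)$. Let its initial point move along $\beta$, with $w_0=W(0)$, and its final point along $\exp_p(\tau V(r))$. The lengths $L(\tau)$ satisfy $L(0)=r$ and $L'(0)=a$. By the second variation formula,
\begin{equation}\label{Eq:second}
L''(0)\le|W|^2\Big(\int_0^r\big(j_\kappa'^2-cj_\kappa^2\big)\,dt-\mu\Big)=|W|^2\big(j_\kappa(r)j_\kappa'(r)+\kappa-\mu\big).
\end{equation}

If $h$ exceeded $R_\lambda$ somewhere, we could choose $p$ with $r=R_\kappa$ for some $\kappa<\lambda$ close to $\lambda$. Take $\mu\in(\kappa,\lambda)$, $a=0$ and $W\ne0$. Then the final point is fixed, $L'(0)=0$ and $L''(0)<0$. This contradicts $L\ge h(p)$. Hence $h\le R_\lambda$, and so $u\ge0$.

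Now take $\kappa=\mu$, and note that $j_\mu(r)>0$. Given a geodesic $\sigma$ with $\sigma(0)=p$, choose $a$ and $W$ so that $V(r)=\dot\sigma(0)$. Then $a^2+j_\mu(r)^2|W|^2=1$. Since $\psi_\mu$ increases near $r$, the function $\psi_\mu\circ L$ is an upper barrier for $\psi_\mu\circ h\circ\sigma$ at $0$. By \eqref{Eq:second},
$$(\psi_\mu\circ L)''(0)=j_\mu'(r)a^2+j_\mu(r)L''(0)\le j_\mu'(r)=-\mu-c\psi_\mu(r).$$
Thus $(\psi_\mu\circ h)''+c\,\psi_\mu\circ h\le-\mu$ along geodesics in $D\setminus\Sigma$. Let $\mu\to\lambda$, and recall that a geodesic in $D$ meets $\Sigma$ only at its endpoints.

(2) By (1) and \eqref{Eq:sturm} for $u\circ\sigma+\lambda\md$, we have for $\tau\le\min(\ell,\varpi)$
\begin{equation}\label{Eq:u}
0\le u(\sigma(\tau))\le u(\sigma(0))\cs\tau+(u\circ\sigma)'(0+)\sn\tau-\lambda\md\tau .
\end{equation}
If $c>0$, the right-hand side is negative at $\tau=\varpi$. So $\ell<\varpi$.

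Let $\sigma(0)=s\in\Sigma$. For $\eps>0$ put $e:=\dot\sigma(0)-(\cos\phi+\eps)\nu$. Then $\langle e,\nu\rangle<0$, and local convexity gives $\exp_s(\tau e)\notin D$ for small $\tau>0$. Therefore $h(\sigma(\tau))\le(\cos\phi+\eps)\tau+o(\tau)$. It follows that $(u\circ\sigma)'(0+)\le\cos\phi$, and \eqref{Eq:u} yields \eqref{Eq:RAC}.
\end{proof}

For the equality cases we use a form of the classical rigidity in Toponogov's theorem (compare \cite[Chapter IV]{Sa}). Let $o\in M$, and let $\mathcal B\subset T_oM$ be an open ball about $0$ of radius at most $\min(\inj(o),\varpi/2)$, possibly infinite. On $\mathcal B$ we write $g$ for $\exp_o^*g$ and put $Q:=g_c-g$. By Rauch's theorem $Q\ge0$, and by the Gauss lemma the radial direction lies in the kernel of $Q$.

\begin{lemma}\label{Lem:eq}
\begin{enumerate}
\item A smooth curve $\beta$ in $\mathcal B$ with $Q(\dot\beta,\dot\beta)\equiv0$ is a $g$-geodesic if and only if it is a $g_c$-geodesic.
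\item Let $\alpha$ be a $g$-geodesic in $\mathcal B$ along which $F_o''+cF_o=1$. Then $\alpha$ is a unit-speed $g_c$-geodesic. If $P\subset T_oM$ is its linear span, then $Q|_P=0$ at all points of $\mathcal C(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $\beta$ minimizes the non-negative functional $\int Q(\dot\beta,\dot\beta)$. So the energies of $g$ and $g_c$ have the same first variation at $\beta$.

(2) Let $r=|\alpha(\tau)|>0$, and let $w$ be the component of $\dot\alpha(\tau)$ orthogonal to the radial geodesic. Along that geodesic, let $J$ be the Jacobi field with $J(0)=0$ and $J(r)=w$. Let $V(t)=(\sn t/\sn r)W(t)$, where $W$ is parallel and $W(r)=w$. The index form satisfies
$$\Hess r\,(w,w)=I(J,J)\le I(V,V)\le\frac{\cs r}{\sn r}|w|^2 .$$
Our assumption says that the outer terms are equal. By the index lemma $J=V$. So $|w|=|J'(0)|\sn r$, which means that $Q(w,w)=0$. Thus $Q(\dot\alpha,\dot\alpha)\equiv0$, and $\alpha$ is a $g_c$-geodesic by (1). The identity $J=V$ also gives $|J(t)|=|J'(0)|\sn t$ for $t\le r$, so $Q(w,w)=0$ on the whole segment from $0$ to $\alpha(\tau)$. Finally, $P$ is spanned by $\alpha(\tau)$ and $w$.
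\end{proof}

\section{Proof of Theorem~\ref{Thm:A}}\label{Sec:A}

\noindent\textbf{I. Rolling.} Let $q\in D\setminus\{s\}$. Let $\sigma\colon[0,\ell]\to D$ be a geodesic from $s$ to $q$ with $\ell=d_D(s,q)$, and let $\phi$ be its angle with $\nu$. By \eqref{Eq:RAC}, for $0\le t<\varpi$,
\begin{equation}\label{Eq:key}
\Lambda(\ell,t,\phi)\le\md t+j_\lambda(t)\md\ell-u(q)\sn t .
\end{equation}
At $t=R$ the middle term vanishes, and \eqref{Eq:psi} gives
\begin{equation}\label{Eq:keyR}
\Lambda(\ell,R,\phi)\le\md\big(R-h(q)\big).
\end{equation}
Since $\md$ increases on $[0,\varpi]$, it suffices to show that $\md|q\bar s|\le\Lambda(\ell,R,\phi)$. In case (a) the geodesic $\sigma$ is minimizing, and in case (b) so is $\gamma|_{[0,R]}$. In both cases \eqref{Eq:hinge} applies.

In case (c) we work in the open ball $\mathcal B\subset T_{\bar s}M$ of radius $R$, with the pulled-back metric. Its radial geodesics have no points conjugate to the origin. So the smooth function $F(v)=\md|v|$ satisfies \eqref{Eq:hess} in $\mathcal B$.

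Fix $\ell'\in(0,\ell)$. Since $h(\sigma(\ell'))>0$, inequality \eqref{Eq:keyR} gives $\Lambda(\ell',R,\phi)<\md R$. For small $\eps>0$ we therefore have
\begin{equation}\label{Eq:inside}
\Lambda(\tau,R-\eps,\phi)<\md R
\end{equation}
at $\tau=0$ and at $\tau=\ell'$. Open balls of radius $R$ in $M^2(c)$ are convex, so \eqref{Eq:inside} holds for all $\tau\in[0,\ell']$.

Let $\sigma_\eps$ be the geodesic from $\gamma(\eps)$ whose initial velocity is the parallel transport of $\dot\sigma(0)$ along $\gamma$. Lift it to $\mathcal B$, starting at $-(R-\eps)\dot\gamma(R)$. As long as the lift exists, \eqref{Eq:sturm} gives $F\le\Lambda(\tau,R-\eps,\phi)$ along it. By \eqref{Eq:inside}, the lift stays in a compact part of $\mathcal B$, and so it exists on $[0,\ell']$. Hence $\md|\bar s\,\sigma_\eps(\ell')|\le\Lambda(\ell',R-\eps,\phi)$. Letting $\eps\to0$ and then $\ell'\to\ell$ completes the proof of \eqref{Eq:main}.

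\medskip
\noindent\textbf{II. Equality case.} Now (b) holds, and hence so does \eqref{Eq:main}. On $D$ consider
$$G:=F_{\bar s}-\md(R-h)=F_{\bar s}+u\sn R-\md R\le0 .$$
Its zero set is $Z=\{q\in D:|q\bar s|+h(q)=R\}$. This set is compact, and $s\in\Sigma_s=Z\cap\Sigma$. By \eqref{Eq:hess} and Theorem~\ref{Thm:RAC}, along every geodesic in $D$,
$$G''+cG\le1-\lambda\sn R-c\md R=0 .$$
Suppose that a geodesic in $D$ has both endpoints in $Z$. It is shorter than $\varpi$, so $G\ge0$ along it by \eqref{Eq:mono}. Hence it lies in $Z$, and both inequalities that we added are equalities. In particular, $F_{\bar s}''+cF_{\bar s}=1$ along it.

If $Z=\{s\}$, take $A=\{-R\dot\gamma(R)\}$. Otherwise $Z^\circ:=Z\setminus\Sigma$ is dense in $Z$, because it contains the interior points of the geodesics just considered. Let $\mathcal B\subset T_{\bar s}M$ be the open ball of radius $R$. The map $\Phi:=\exp_{\bar s}^{-1}\colon Z^\circ\to\mathcal B$ is well defined. By Lemma~\ref{Lem:eq}, it takes a $d_D$-shortest geodesic between two points of $Z^\circ$ to a $g_c$-geodesic of the same length. The latter is minimizing, since $R<\varpi/2$. So $\Phi$ extends to a distance-preserving map
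$$\Phi\colon(Z,d_D)\to(\overline{\mathcal B},g_c),\qquad\exp_{\bar s}\circ\,\Phi=\mathrm{id},$$
whose image $K$ is compact and $g_c$-convex. Put $A:=K\cap S=\Phi(\Sigma_s)$. The map $\exp_{\bar s}$ is injective on $A$ and on $\mathcal B$, and the two images are disjoint. Hence it is injective on $\mathcal C(A)$.

We claim that
\begin{equation}\label{Eq:radial}
re\in K,\quad|e|=1,\quad0\le r\le t\le R\quad\Longrightarrow\quad te\in K .
\end{equation}
As $K$ is closed, we may assume that $t<R$. The point $p=\exp_{\bar s}(re)$ has $h(p)=R-r$. So the point $p'=\exp_{\bar s}(te)$ lies in $D$ and has $h(p')\ge R-t$. Also $|p'\bar s|=t$, because $\inj(\bar s)\ge R$. By \eqref{Eq:main}, $p'\in Z^\circ$, which proves the claim.

If $0\in K$, then $K=\overline{\mathcal B}$ by \eqref{Eq:radial}. So $Z=D=B(\bar s,R)$, the map $\Phi$ is an isometry onto the model ball, and we are in case (i).

If $0\notin K$, then the convex set $K$ lies in an open half-space whose boundary passes through $0$. For distinct $v_1,v_2\in A$, the $g_c$-chord $v_1v_2$ lies in $K$. By \eqref{Eq:radial}, its radial projection to $S$, which is the short arc $v_1v_2$, lies in $A$. This gives (ii). Let $P$ be the plane spanned by $v_1$ and $v_2$. Apply Lemma~\ref{Lem:eq}(2) to all open chords of this arc. By continuity, $Q|_P=0$ at all points of $\mathcal B$ in the sector over the arc. Every $g_c$-geodesic of $\mathcal C(A)$ is radial or lies in such a sector. By Lemma~\ref{Lem:eq}(1), it is mapped to a unit-speed geodesic of $M$.

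In both cases $\Sigma_s=\exp_{\bar s}(A)$ is connected. \qed

\medskip
The proof of case (a) does not need a smooth ambient space. We use three known facts about finite-dimensional Alexandrov spaces of curvature $\ge c$.
\begin{itemize}
\item If the boundary has extrinsic curvature $\ge\lambda$ in the base-angle sense \cite[Definition 4.1]{AB}, and $R=R_\lambda<\infty$, then the distance $h$ to the boundary is at most $R$. Moreover, $f=\md(R-h)$ satisfies $f''+cf\ge1$ along minimizing geodesics \cite[Theorem 1.8]{AB}; see also \cite{GL}.
\item If the differential $d_sh$ of a Lipschitz semiconcave function is positive in some direction, then it is maximal in a unique direction $\nu$, that of the gradient. For all directions $e$ one has $d_sh(e)\le d_sh(\nu)\cos\angle(e,\nu)$ \cite{AKP}.
\item Every direction is the initial direction of a quasigeodesic defined on $[0,\infty)$. Along a quasigeodesic, \eqref{Eq:hess} holds for every $o$ \cite{Ptr}.
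\end{itemize}

\begin{proposition}\label{Prop:Alex}
Let $X$ be a finite-dimensional Alexandrov space of curvature $\ge c$, and let $\lambda$ satisfy the sphere constraints. Let $D\subset X$ be a closed convex set which, as an Alexandrov space, has dimension at least $2$ and boundary $\Sigma$ of extrinsic curvature $\ge\lambda$ in the base-angle sense. Let $\gamma$ be a quasigeodesic of $X$ issuing from $s\in\Sigma$ in the direction $\nu$ of the gradient of $h$ in $D$. Then \eqref{Eq:main} holds with $\bar s=\gamma(R_\lambda)$.
\end{proposition}

\begin{proof}
By \eqref{Eq:psi}, the first fact is Theorem~\ref{Thm:RAC}(1). So $h$ is semiconcave near $s$, and \eqref{Eq:u} holds along a minimizing geodesic in $D$ from $s$ to $q$. Let $e$ be its initial direction and $\phi=\angle(e,\nu)$. By \eqref{Eq:u}, $d_sh(e)>0$. Since $h$ is $1$-Lipschitz, the second fact gives $d_sh(e)\le\cos\phi$. Hence \eqref{Eq:RAC} and \eqref{Eq:keyR} hold. By the third fact, \eqref{Eq:sturm} applies to $F_q\circ\gamma-\md$, and this gives \eqref{Eq:hinge}.
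\end{proof}

\section{Proof of Theorem~\ref{Thm:B}}\label{Sec:B}

We rescale so that $c\in\{-1,0,1\}$ and write $R=R_\lambda$. The idea is to place a conical singularity between a chord of the domain and the normal geodesic, and then to smooth it.

\medskip
\noindent\textbf{Step 1: a configuration in the model space.} In a totally geodesic plane $P\subset M^m(c)$, take a circle of radius $R$ with center $z$ and two distinct points $s_0,q_0$ on it that are not diametrically opposite. Let $z'\in P$ be the mirror image of $z$ in the line $s_0q_0$. Consider the lens $E:=B(z,R)\cap B(z',R)\subset M^m(c)$. We need a point $o$ in the interior of the triangle $zs_0q_0$ such that
\begin{equation}\label{Eq:o}
o\notin E,\qquad\angle q_0oz<\pi/2,\qquad|oz|,\ |os_0|,\ |oq_0|<\varpi/2 .
\end{equation}
These conditions are open, so it suffices to satisfy them at an interior point of the side $s_0z$.

Take $q_0$ so close to $s_0$ that $\phi:=\angle q_0s_0z\in(\pi/4,\pi/2)$ and $|s_0q_0|<R$. Then $\angle zs_0z'=2\phi>\pi/2$. So the points $o\ne s_0$ of the side $s_0z$ that are close to $s_0$ lie outside $B(z',R)$. Moreover, $\angle q_0oz\to\phi$ as $o\to s_0$. We obtain \eqref{Eq:o} with $|oz|>R-\eps$.

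For $c\ge0$ there is a second choice. If $\angle s_0zq_0=\pi/2$, then $|zz'|>R$. Indeed, $|zz'|=\sqrt2R$ for $c=0$, and $\tan(|zz'|/2)=\tan R/\sqrt2>\tan(R/2)$ for $c=1$. Take $\angle s_0zq_0$ slightly larger than $\pi/2$, so that still $z\notin E$. As $o\to z$ along the side $s_0z$, the angle $\angle q_0oz$ tends to $\pi-\angle s_0zq_0<\pi/2$. We obtain \eqref{Eq:o} with $|os_0|>R-\eps$.

Now choose $s$ and $q$ in the interior of the short arc $s_0q_0$. Take them so close to $s_0$ and $q_0$ that $o$ is inside the triangle $zsq$ and the conditions on $o$ hold with $s,q$ in place of $s_0,q_0$. Put
$$\vartheta:=\angle qoz<\pi/2 .$$

Next we round off the edge of $E$. Let $\chi$ be a smooth even convex function with $\chi(t)=|t|$ outside a small neighborhood of $0$. Put
$$\hat F:=\tfrac12\big(F_z+F_{z'}+\chi(F_z-F_{z'})\big),\qquad D_0:=\{\hat F\le\md R\}\subset E .$$
On $E$, the form $\Hess F_z=\cs|z\,\cdot|\;g$ is positive definite and at least $\lambda|\nabla F_z|\,g$, and the same holds for $z'$. The gradient of $\hat F$ is a convex combination of $\nabla F_z$ and $\nabla F_{z'}$, and $\Hess\hat F$ is at least the same combination of the Hessians. So $\Hess\hat F$ is positive definite and at least $\lambda|\nabla\hat F|\,g$ on $E$. If the neighborhood is small, $D_0$ is therefore a convex body with smooth $\lambda$-convex boundary, and it coincides with $B(z,R)$ near $s$ and $q$. In particular, $sz$ is the inner normal segment of length $R$ at $s$.

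\medskip
\noindent\textbf{Step 2: a singular example.} Let $N\subset M^m(c)$ be the complete totally geodesic subspace of codimension $2$ through $o$ orthogonal to $P$. For $m=2$ this means $\{o\}$, or $\{\pm o\}$ if $c=1$. Both $D_0$ and $N$ are symmetric in $P$. If they met, then by convexity $D_0$ would contain $o$ or, for $c=1$, the point $-o$. Neither point lies in $E$, so $D_0\cap N=\emptyset$.

In cylindrical coordinates about $N$, the metric of $M^m(c)$ is $dr^2+\sn^2r\,d\theta^2+\cs^2r\,g_N$, with $\theta\in\R/2\pi\mathbb Z$. Fix
$$\Theta:=\pi+\kappa,\qquad0<\kappa<\pi-2\vartheta,$$
and let $X$ be the space with the same metric and $\theta\in\R/\Theta\mathbb Z$. Lift the star-shaped set $D_0\cup sz$ to the covering $\theta\in\R$ and project it to $X$. On a compact convex set that misses $N$, the coordinate $\theta$ varies by less than $\pi$, hence by less than $\Theta$. So a neighborhood of $D_0$ is embedded in $X\setminus N$ by a local isometry. Denote the image of $D_0$ by $D$, and keep the names $s$ and $q$. The segment $sz$ becomes the normal geodesic $\gamma|_{[0,R]}$, and $z$ becomes $\bar s$.

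Since $o$ is inside the triangle $zsq$, the coordinate $\theta$ changes by $\pm(2\pi-\vartheta)$ along the broken line $qsz$. So along any path from $q$ to $\bar s$ in $X\setminus N$, the change of $\theta$ has absolute value at least
$$\vartheta':=\dist(2\pi-\vartheta,\Theta\mathbb Z)=\min\{\pi-\vartheta-\kappa,\ \vartheta+2\kappa\}\in(\vartheta,\pi).$$
Multiply $\theta$ along the path by a constant of modulus at most $1$ so that the change becomes $\vartheta'$. This gives a path in $M^m(c)$ that is no longer. Its endpoints lie in $P$, at distances $|oq|$ and $|oz|$ from $o$, and are seen from $o$ at the angle $\vartheta'$. The angle $\vartheta$ would give the distance $|qz|=R$. By the law of cosines,
\begin{equation}\label{Eq:long}
\text{every path from $q$ to $\bar s$ in $X\setminus N$ is longer than $R$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: smoothing.} Write the points of $\R^{m+2}$ as $(x,\xi,y)\in\R^2\times\R\times\R^{m-1}$. Realize $M^{m+1}(c)$ as the unit sphere, the hyperplane $y_1=1$, or the upper sheet of the hyperboloid with time coordinate $y_1$. Define $a>0$ by $\Theta=2\pi/\sqrt{1+a^2}$. In cylindrical coordinates about $\{x=0,\xi=0\}$ one sees that
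$$X=M^{m+1}(c)\cap\{\xi=a|x|\},\qquad N=X\cap\{x=0\}.$$

Let $k$ be a norm on $\R^2$ that is even in each variable, smooth away from $0$, and equal to $\max(|t_1|,|t_2|)$ whenever $|t_1|\ge2|t_2|$ or $|t_2|\ge2|t_1|$. Its unit ball is a square with rounded corners. For $\delta>0$, the function $k(|x|,\delta|y|)$ is a norm on $\R^{m+1}$ that is smooth away from $0$. Put
$$M_\delta:=M^{m+1}(c)\cap\{\xi=a\,k(|x|,\delta|y|)\}.$$
The second set bounds a convex cone, and $M^{m+1}(c)$ is transversal to the rays from the origin. So for small $\delta$, the set $M_\delta$ is a smooth properly embedded convex hypersurface of $M^{m+1}(c)$. It is complete, and $\sec(M_\delta)\ge c$ by the Gauss equation. For $c=1$ it is a sphere. For $c\le0$ it is a graph over a convex open set in the projective chart $y_1=1$. Thus it is simply connected.

The hypersurfaces $M_\delta$ and $X$ coincide in the open set $U_\delta=\{|x|>2\delta|y|\}$. For small $\delta$ this set contains any given compact part of $X\setminus N$. So $D$ is a $\lambda$-convex domain in $M_\delta$, with the same normal geodesic from $s$ to $\bar s$.

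Suppose that a path of length at most $R$ joins $q$ to $\bar s$ in $M_\delta$. By \eqref{Eq:long}, it leaves $U_\delta$. Since it stays in a bounded set independent of $\delta$, it passes within $O(\delta)$ of $N$. The distances from $q$ and $\bar s$ to $N$ are $|oq|$ and $|oz|$, so the length is at least $|oq|+|oz|-O(\delta)$. But $|oq|+|oz|>R$ by the strict triangle inequality, which is a contradiction for small $\delta$. Hence $q\notin B(\bar s,R)$ in $M:=M_\delta$.

Finally, take the first choice in Step 1 and a radius $\rho>0$ with $R-\eps<\rho<|oz|$. The ball $B(z,\rho)\subset M^m(c)$ is convex and misses $N$. So it embeds in $X\setminus N$, and in $M_\delta$ for small $\delta$, with center $\bar s$. This gives $\inj(\bar s)\ge\rho>R-\eps$. With the second choice, the same argument at $s$ gives $\inj(s)>R-\eps$. \qed

\section{Proof of Theorem~\ref{Thm:C}}\label{Sec:C}

Here $c=-1$, so $\md=\cosh-1$.

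\medskip
\noindent\textbf{I. Rolling.} Let $q\in D$ and $\ell=d_D(s,q)$. Under either assumption, \eqref{Eq:hinge} applies to $\gamma|_{[0,t]}$ and a $d_D$-shortest geodesic from $s$ to $q$. Together with \eqref{Eq:key}, it gives
$$\cosh|q\gamma(t)|\le\cosh t+(\cosh t-\lambda\sinh t)(\cosh\ell-1)-u(q)\sinh t$$
for all $t>0$. Multiply by $2e^{-t}$ and let $t\to\infty$:
\begin{equation}\label{Eq:horo}
e^{-b(q)}\le1+(1-\lambda)(\cosh\ell-1)-u(q).
\end{equation}
If $D$ is convex, then $\ell=|sq|$. If $\lambda=1$, then $\ell$ drops out. Since $u\ge0$, part I follows.

\medskip
\noindent\textbf{II. Equality case.} Let $M$ be a Hadamard manifold and $b$ the Busemann function of a ray $\gamma$. For $x\in M$, let $t\mapsto\varphi_t(x)$, $t\in\R$, be the geodesic with $\varphi_0(x)=x$ that is asymptotic to $\gamma$. Its Busemann function is $b-b(x)$, its velocity is $\nabla b$, and $b(\varphi_tx)=b(x)+t$.

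\begin{proposition}[Asymptotic rigidity in Toponogov's theorem]\label{Prop:ideal}
Let $M$ be a Hadamard manifold with $\sec(M)\ge-1$. Let the segment $xy$ have length $\ell>0$ and make the angle $\phi$ with the ray $\alpha(t)=\varphi_t(x)$. Suppose that $b(y)-b(x)$ has the same value as in $\mathbb H^2$, that is,
\begin{equation}\label{Eq:ideal}
e^{b(x)-b(y)}=\cosh\ell-\sinh\ell\cos\phi .
\end{equation}
Then $T=\{\varphi_t(p):p\in xy,\ t\ge0\}$ is convex and isometric to the, possibly degenerate, triangle in $\mathbb H^2$ with one ideal vertex, finite side $\ell$ and adjacent angle $\phi$.
\end{proposition}

\begin{proof}
Put $f(t):=F_y(\alpha(t))-\Lambda(\ell,t,\phi)$. Then $f''\le f$ and $f(0)=f'(0)=0$. By \eqref{Eq:mono}, the ratio $f(t)/\sinh t$ is non-increasing, and it tends to $0$ as $t\to0$. By \eqref{Eq:ideal}, it also tends to $0$ as $t\to\infty$. So $f\equiv0$, and $F_y''-F_y=1$ along $\alpha$.

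Apply Lemma~\ref{Lem:eq} with $o=y$ and $\mathcal B=T_yM$. The curve $\exp_y^{-1}\alpha$ is a ray in $(T_yM,g_{-1})=\mathbb H^m$. The closure $\tilde T$ of the cone over it is a triangle with one ideal vertex, and $\exp_y$ takes its geodesics to unit-speed geodesics of $M$. All geodesics of $M$ are minimizing, so $\exp_y|_{\tilde T}$ preserves distances. The rays to the ideal vertex go to rays asymptotic to $\alpha$. Hence $\exp_y\tilde T=T$.
\end{proof}

Now let $\lambda=1$. Then $u=1-e^{-h}$, and \eqref{Eq:horo} says that $G:=e^{-b}-e^{-h}\le0$ on $D$. In particular, $h=G=0$ on $\Sigma_s$. The function $e^{-b}$ is the locally uniform limit of $2e^{-t}\cosh|\cdot\,\gamma(t)|$, so $(e^{-b})''\le e^{-b}$ by \eqref{Eq:hess}. Together with Theorem~\ref{Thm:RAC}, this gives $G''\le G$ along geodesics in $D$.

Let $x,y\in\Sigma_s$ be distinct. As in Section~\ref{Sec:A}, we get $G\equiv0$ and $(e^{-b})''=e^{-b}$ along the segment $xy$. The second identity integrates to \eqref{Eq:ideal}, so Proposition~\ref{Prop:ideal} applies. By the first, $b(p)=h(p)$ for $p\in xy$. So the point $\varphi_{-b(p)}(p)$ lies in $D$, and hence in $\Sigma_s$. Thus $T\subset\mathcal C$, and it follows that $\mathcal C$ is convex. Computing in $T$, we find for $t,t'\ge0$
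\begin{equation}\label{Eq:cone}
\cosh|\varphi_t(x)\,\varphi_{t'}(y)|=\cosh(t-t')+\tfrac12e^{-t-t'}\rho(x,y)^2,\qquad\rho(x,y):=2\sinh\frac{|xy|}2 .
\end{equation}

It remains to see that $(\Sigma_s,\rho)$ is Euclidean. Identify $T_{\gamma(t)}M$ isometrically with $\R^m$ so that $\dot\gamma(t)$ is the last basis vector $e_m$. Put $\iota_t(x):=e^t\exp_{\gamma(t)}^{-1}\varphi_t(x)$. By \eqref{Eq:cone}, $|\gamma(t)\,\varphi_t(x)|=O(e^{-t})$. Since $-1\le\sec(M)\le0$, the exponential maps are $(1+O(r^2))$-bi-Lipschitz on balls of small radius $r$, uniformly in the center. So \eqref{Eq:cone} gives
$$|\iota_t(x)-\iota_t(y)|\to\rho(x,y)\quad\text{as }t\to\infty .$$
The triangle over $sx$ shows that the angle between $\iota_t(x)$ and $e_m$ tends to $\pi/2$. Pass to a subsequence that converges on a countable dense subset of $\Sigma_s$, and extend the limit by continuity. We obtain a map $\iota\colon\Sigma_s\to\R^{m-1}$ with $|\iota(x)-\iota(y)|=\rho(x,y)$.

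By \eqref{Eq:cone}, the map $\varphi_t(x)\mapsto(\iota(x),e^t)$ is an isometry of $\mathcal C$ onto $A\times[1,\infty)\subset\mathbb H^m$, where $A=\iota(\Sigma_s)$. Since $\mathcal C$ is complete and convex, $A$ is closed and convex. \qed

\section{Open questions}\label{Sec:Q}

{\bf Question 1} (Inclusion without touching). The bound $\inj(M)\ge R_\lambda$ is optimal for free rolling and for rigidity. For the inclusion alone, Theorem~\ref{Thm:B} shows that the pointwise bound $\inj(\bar s)\ge R_\lambda$ is optimal. However, our examples have a small injectivity radius near the smoothed singularity, so they leave the following open. \emph{What is the infimum of the numbers $a\le1$ such that $\inj(M)\ge aR_\lambda$ forces $D\subseteq B(\bar s,R_\lambda)$ for all $\lambda$-convex domains, convex or not?}

\medskip
{\bf Question 2} (Rigidity in singular spaces). \emph{What is the structure of the contact set in Proposition~\ref{Prop:Alex}?} Our proof of \eqref{Eq:radial} extends geodesics issuing from $\bar s$, which is in general impossible in an Alexandrov space.

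\end{document}
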